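# Well-posedness and continuation for a two-component water wave system, without energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Henry, Kolev and Lyons proved that their two-component model of water waves with constant vorticity is locally well-posed, and that smooth solutions persist as long as the slope $u_x$ stays bounded. We give a short proof. An integrating factor turns the system into an explicit ordinary differential equation in $C^1\times C^1\times C^0$. In this space the continuation criterion involves only supremum norms, and smoothness follows from translation invariance. For smooth data the proof uses only calculus and the Picard–Lindelöf theorem. The same formula gives well-posedness in $H^q\times H^{q-1}$ for all $q>3/2$, with the same lifespan.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, write $C^k=C^k(\mathbb T)$, $H^s=H^s(\mathbb T)$ and $\partial=\partial_x$, and fix $a,\alpha,\kappa\in\mathbb R$. The system of [EHKL] is

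$$
m_t+um_x+au_xm=\alpha u_x-\kappa\rho\rho_x,\qquad \rho_t+u\rho_x=(1-a)u_x\rho,\qquad m=u-u_{xx}. \tag{1}
$$

Since $(1-\partial^2)(uu_x)=um_x-3u_xu_{xx}$, it has the usual nonlocal form

$$
u_t+uu_x=KQ(u,u_x,\rho),\qquad \rho_t+u\rho_x=(1-a)u_x\rho, \tag{2}
$$

where

$$
K=\partial(\partial^2-1)^{-1},\qquad Q(u,w,\rho)=\tfrac a2u^2+\tfrac{3-a}2w^2+\tfrac\kappa2\rho^2-\alpha u .
$$

A *solution* on an interval $I$ is a pair $(u,\rho)\in C(I;C^1\times C^0)$ that satisfies (2) in distributions, with $u\rho_x$ read as $(u\rho)_x-u_x\rho$.

**Theorem.** *Let $(u_0,\rho_0)\in C^1\times C^0$.*

**(a)** *There is a solution with these initial data on an open interval $I\ni0$, and every solution with the same data is a restriction of it.*

**(b)** *If $T$ is a finite endpoint of $I$, then $\big|\int_0^T\|u_x(t)\|_\infty\,dt\big|=\infty$. In particular, if $\|u_x(t)\|_\infty$ is bounded on bounded subintervals of $I$, then $I=\mathbb R$.*

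**(c)** *If $u_0$ and $\rho_0$ are smooth, then $u$ and $\rho$ are smooth on $I\times\mathbb T$.*

**(d)** *If $q>3/2$ and $(u_0,\rho_0)\in H^q\times H^{q-1}$, then, on the same interval $I$,*

$$
(u,\rho)\in C(I;H^q\times H^{q-1})\cap C^1(I;H^{q-1}\times H^{q-2}).
$$

*On each compact subinterval of $I$, the solution exists for all nearby data in $H^q\times H^{q-1}$ and depends continuously on them in these norms.*

Parts (a)–(c) contain the smooth well-posedness and the global existence criterion of [EHKL, Corollary 5.5 and Theorem 6.5]. Parts (a) and (d) contain [EHKL, Corollary 5.4], which assumes $q>5/2$. The smoothness of the geodesic spray [EHKL, Theorem 5.2 and Corollary 5.3] is proved along the way, in §2. The remaining theorem of that paper is an independent algebraic statement, which we check in §5.

### Previous proofs

In [EHKL] the geodesic equation is solved on groups of $H^q$ diffeomorphisms, following Ebin and Marsden [EM]. The continuation criterion then needs a second argument. It uses energy estimates for $\|m\|_{H^k}^2+\|\rho\|_{H^{k+1}}^2$, proved by induction on $k$. It also uses a complete metric on the diffeomorphism group and the boundedness of the spray on bounded sets, for which the reader is referred to [EK].

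Later work on (1) and its generalisations uses Littlewood–Paley theory and transport estimates in Besov spaces [GHY, CZ]. For the two-component Camassa–Holm system, Gui and Liu [GL] had obtained the integral criterion in the range $q>3/2$ by such methods. Inci [I] gave a short Lagrangian proof of local well-posedness, for $q>3/2$, for a closely related system on the line. It rests on earlier theorems about conjugated operators, composition [IKT] and flows of $H^q$ vector fields, and it does not address continuation.

For the scalar Camassa–Holm equation, Misiołek [M] proved local well-posedness in $C^1(\mathbb T)$ by ODE methods. Lee and Preston [LP] did the same on the line, and Lee [L] studied the persistence of $C^k$ regularity of the Lagrangian flow.

### What is new

The contribution is the proof. No novelty is claimed for the range $q>3/2$ or for the integral form of (b).

Three ideas are borrowed. Working in $C^1$ comes from [M]. Identity (3) below is an operator form of the Lagrangian Green's function used in [HR, LP]. Deducing regularity from translation invariance is the "no loss, no gain" argument of [EM], which [EHKL] use between Sobolev spaces, and is related to the parameter trick of [A].

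The simplification comes from applying the last idea directly in $C^1$, whose norm is the one that the hypothesis on $u_x$ controls. Higher derivatives then never have to be estimated for smooth data.

| Step | Earlier proofs | Here |
|---|---|---|
| Regularity of the vector field | Inversion of operator families [EHKL], or kernel estimates [LP] | Read off from formula (4) |
| Continuation of smooth solutions | Energy estimates at every order together with [EK], or Littlewood–Paley estimates | Supremum norms and identity (7) |
| Uniqueness | Flows of $H^q$ vector fields [I], or Besov estimates for differences [CZ] | The classical flow of a $C^1$ vector field |
| Return to Eulerian variables in $H^q$ | Composition theorems of [IKT] | Lemma 3, proved below |

### Tools

Parts (a)–(c) use only calculus and the following theorem [La, Chapter IV, §1].

**(P)** A smooth vector field on an open subset of a Banach space has unique maximal integral curves. Its flow has an open domain and is smooth there.

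The statements about Sobolev spaces also use the embedding $H^s\subset C^0$ for $s>1/2$, and two more textbook facts.

**(M)** *Moser's inequalities.* Let $s>1/2$ and $f,g\in H^s$. Then

$$
\|fg\|_{H^s}\le C_s\big(\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty\big).
$$

If $f$ takes values in a compact interval $L$ and $G$ is smooth near $L$, then $\|G(f)\|_{H^s}\le C_{s,G,L}(1+\|f\|_{H^s})$. See [BCD, Corollary 2.86 and Theorem 2.87]; the periodic case follows by a cutoff. In particular, $H^s$ is a Banach algebra in which positive functions are invertible.

**(Int)** *Interpolation.* A linear operator of norm at most $C$ on both $H^0$ and $H^r$ has norm at most $C$ on $H^s$ for $0\le s\le r$.

## 2. The system as an explicit ODE

The operators $\partial\pm1:C^1\to C^0$ have the bounded inverses

$$
K_\pm f(x)=\frac{e^{\mp x}}{e^{\pm1}-1}\int_x^{x+1}e^{\pm y}f(y)\,dy .
$$

These are also bounded from $H^{q-1}$ to $H^q$, and $K=\frac12(K_++K_-)$.

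Let $\zeta\in C^1$ satisfy $J:=1+\zeta_x>0$, so that $\varphi:=\mathrm{id}+\zeta$ is a diffeomorphism of $\mathbb T$. For $g\in C^1$ the chain rule gives

$$
(\partial\pm1)\big(e^{\pm\zeta}\,g\circ\varphi\big)=e^{\pm\zeta}J\,(g_x\pm g)\circ\varphi .
$$

Taking $g=K_\pm f$ with $f\in C^0$, we obtain

$$
(K_\pm f)\circ\varphi=e^{\mp\zeta}K_\pm\big(e^{\pm\zeta}J\,(f\circ\varphi)\big). \tag{3}
$$

Put

$$
X=C^1\times C^1\times C^0,\qquad \Omega=\{(\zeta,v,\sigma)\in X:\ 1+\zeta_x>0\},
$$

and, for $q>3/2$, put $X^q=H^q\times H^q\times H^{q-1}\subset X$. For $Z=(\zeta,v,\sigma)\in\Omega$ write $w=v_x/J$ and define

$$
\boxed{\,F(Z)=\Big(v,\ \ \frac12\sum_\pm e^{\mp\zeta}K_\pm\big(e^{\pm\zeta}J\,Q(v,w,\sigma)\big),\ \ (1-a)w\sigma\Big).} \tag{4}
$$

If $u$ and $\rho$ are given by $u\circ\varphi=v$ and $\rho\circ\varphi=\sigma$, then $w=u_x\circ\varphi$, and (3) shows that

$$
F(Z)=\big(u,\ KQ(u,u_x,\rho),\ (1-a)u_x\rho\big)\circ\varphi . \tag{5}
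$$

**Lemma 1.** *The map $F$ is smooth from $\Omega$ to $X$, and from $\Omega\cap X^q$ to $X^q$ for $q>3/2$, jointly with the parameter $\alpha$. It commutes with translations in $x$.*

*Proof.* Formula (4) is built from bounded linear maps and from products, exponentials and one reciprocal in Banach algebras. Each of these operations is smooth and commutes with translations. ∎

By (5), the geodesic equation of [EHKL], in the chart $\varphi=\mathrm{id}+\zeta$, is $Z_t=F(Z)$ together with the linear equations $f_t=\sigma$, $s_t=\alpha$, $\alpha_t=0$ for the remaining coordinates $f,s,\alpha$. So Lemma 1 says that the spray extends smoothly to the $H^q$ group for every $q>3/2$. This is [EHKL, Theorem 5.2], and (P) then gives [EHKL, Corollary 5.3].

**Lemma 2.** *Through the relations $u\circ\varphi=v$ and $\rho\circ\varphi=\sigma$, every integral curve of $F$ in $\Omega$ starting at $Z_0=(0,u_0,\rho_0)$ gives a solution with data $(u_0,\rho_0)$ on the same interval. Every such solution arises in this way.*

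*Proof.* Given an integral curve, define $u$ and $\rho$ by these relations. Given a solution, let $\varphi=\mathrm{id}+\zeta$ be the flow of $u$. It is $C^1$, with $\varphi_x=\exp\int_0^t u_x\circ\varphi>0$, and we define $v$ and $\sigma$ by the same relations.

In both cases $Z$ is continuous into $\Omega$, the pair $(u,\rho)$ is continuous into $C^1\times C^0$, and

$$
\zeta_t=v,\qquad J_t=wJ .
$$

Moreover, $(t,x)\mapsto(t,\varphi(t,x))$ is a $C^1$ diffeomorphism. Write $\tilde f(t,x)=f(t,\varphi(t,x))$. We claim that, for continuous $f$ and $g$,

$$
f_t+uf_x=g\quad\Longleftrightarrow\quad \tilde f_t=\tilde g . \tag{6}
$$

For $f$ of class $C^1$ this is the chain rule. In general, for a compactly supported $C^1$ test function $\chi$, a change of variables gives

$$
\iint \big[f(\chi_t+u\chi_x)+(g+u_xf)\chi\big]=\iint \big[J\tilde f\,\tilde\chi_t+J(\tilde g+w\tilde f)\tilde\chi\big].
$$

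As $\chi$ ranges over all such test functions, so does $\tilde\chi$. The left side of (6) is therefore equivalent to $(J\tilde f)_t=J(\tilde g+w\tilde f)$. This holds in distributions exactly when it holds pointwise, because $J\tilde f$ and the right side are continuous. Since $J_t=wJ$ and $J>0$, the claim follows.

Apply (6) to $f=u$ and $f=\rho$. By (5), system (2) is equivalent to the pointwise equation $Z_t=F(Z)$. Since $F(Z(t))$ is continuous in $X$, this is in turn equivalent to $Z(t)=Z_0+\int_0^tF(Z)$ in $X$. ∎

## 3. Proof of (a), (b) and (c)

Let $\Phi$ be the flow of $F$ on $\Omega$, and let $Z(t)=\Phi_t(Z_0)$, $t\in I$, be the maximal integral curve through $Z_0=(0,u_0,\rho_0)$.

**Proof of (a).** Combine (P) with Lemmas 1 and 2. ∎

**Proof of (b).** The two endpoints are treated alike. Suppose that $T=\sup I<\infty$ and that $\|w\|_\infty=\|u_x\|_\infty$ is integrable on $[0,T)$. From

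$$
J=\exp\int_0^tw,\qquad \sigma=\rho_0J^{1-a},
$$

we see that $J$, $1/J$ and $\sigma$ are bounded on $[0,T)\times\mathbb T$. By (2), $u_t$ is the $x$-derivative of a periodic function, so the mean of $u$ is constant. Hence $\|v\|_\infty\le C+\|w\|_\infty$.

The function $w$ is bounded too. In [EHKL] this is the hypothesis. Under our weaker hypothesis, (5) gives

$$
w_t=v_{tx}/J-w^2=\big(\partial KQ(u,u_x,\rho)\big)\circ\varphi-w^2 .
$$

As $\partial K$ is bounded on $C^0$, we get $\|w(t)\|_\infty\le C+C\int_0^t\|w\|_\infty^2$. Gronwall's lemma, with the integrable coefficient $\|w\|_\infty$, now bounds $w$.

Thus $v$, $v_x=Jw$ and $\zeta=\int_0^tv$ are bounded. By (4), $Z_t=F(Z)$ is bounded in $X$, so $Z(t)$ converges in $X$ as $t\to T$. The limit lies in $\Omega$ because $1/J$ is bounded. By (P) the curve extends past $T$, a contradiction. ∎

**Proof of (c).** Let $\tau_yf=f(\cdot+y)$. Since $F$ commutes with $\tau_y$, we have $\tau_yZ(t)=\Phi_t(\tau_yZ_0)$ for all $t\in I$ and $y\in\mathbb R$. Evaluating at $x=0$ gives

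$$
Z(t,y)=\Phi_t(\tau_yZ_0)(0). \tag{7}
$$

If $Z_0$ is smooth, then $y\mapsto\tau_yZ_0$ is a smooth curve in $\Omega$. The flow $\Phi$ is smooth, and evaluation at $0$ is a bounded linear map. So the right side of (7) is smooth in $(t,y)\in I\times\mathbb R$. By the inverse function theorem, $u=v\circ\varphi^{-1}$ and $\rho=\sigma\circ\varphi^{-1}$ are smooth on $I\times\mathbb T$. ∎

This completes the proof of well-posedness and of the global existence criterion for smooth data.

## 4. Proof of (d)

Fix $q>3/2$. We need a known continuity property of composition (compare [IKT]), which has a short proof on the circle.

**Lemma 3.** *For $0\le s\le q$, the map $(f,\zeta)\mapsto f\circ\varphi^{-1}$ is continuous from $H^s\times\{\zeta\in H^q:J>0\}$ to $H^s$.*

*Proof.* First let $s\le1$. By a change of variables, the operators $f\mapsto f\circ\varphi^{-1}$ are bounded on $H^0$ and $H^1$, locally uniformly in $\zeta$. By (Int), the same holds on $H^s$. For fixed smooth $f$, the map $\zeta\mapsto f\circ\varphi^{-1}$ is continuous into $C^1\subset H^s$. The claim follows by density of the smooth functions.

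For $s>1$, pass from $s-1$ to $s$ using

$$
(f\circ\varphi^{-1})_x=(f_x/J)\circ\varphi^{-1}.
$$

Here $1/J\in H^{q-1}$ depends continuously on $\zeta$. Multiplication $H^{q-1}\times H^{s-1}\to H^{s-1}$ is bounded, by (Int) between the cases $s=1$ and $s=q$. ∎

**The lifespan in $X^q$ is $I$.** Let $Z_0\in X^q$. By Lemma 1 and (P), there is a maximal integral curve through $Z_0$ in $\Omega\cap X^q$, and it is a restriction of $Z$. Suppose that it ends at a time $T\in I$, say $T>0$. Since $Z([0,T])$ is compact in $\Omega$, the functions $\zeta$, $v$, $v_x$, $\sigma$, $J$ and $1/J$ are bounded on $[0,T]\times\mathbb T$.

Call a function on $[0,T)\times\mathbb T$ *$s$-tame* if it is bounded and its $H^s$ norm at time $t$ is at most $C(1+\|Z(t)\|_{X^q})$. By (M), for $s>1/2$, sums and products of $s$-tame functions are $s$-tame. Also by (M), $e^{\pm\zeta}$ is $q$-tame and $1/J$ is $(q-1)$-tame. Hence $w$, $w\sigma$ and $e^{\pm\zeta}JQ(v,w,\sigma)$ are $(q-1)$-tame. The operators $K_\pm$ send $(q-1)$-tame functions to $q$-tame functions. So (4) gives

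$$
\|F(Z(t))\|_{X^q}\le C\big(1+\|Z(t)\|_{X^q}\big),\qquad 0\le t<T .
$$

By Gronwall's lemma, $Z$ and $Z_t$ are bounded in $X^q$. Therefore $Z(t)$ converges in $X^q$ to $Z(T)\in\Omega$, and the curve extends past $T$ in $\Omega\cap X^q$. This is a contradiction.

**Conclusion.** By (P) in $X^q$ and Lemma 3, the map $(t,u_0,\rho_0)\mapsto(u(t),\rho(t))$ has an open domain in $\mathbb R\times H^q\times H^{q-1}$ and is continuous into $H^q\times H^{q-1}$. By (2),

$$
(u_t,\rho_t)=\big(KQ(u,u_x,\rho)-uu_x,\ \ (2-a)u_x\rho-(u\rho)_x\big),
$$

and the right side is a continuous map from $H^q\times H^{q-1}$ to $H^{q-1}\times H^{q-2}$. This gives the stated regularity in time. On a compact time interval, the open domain gives existence for nearby data, and joint continuity gives continuous dependence uniformly in $t$. ∎

## 5. The Arnold–Euler form

For completeness we check [EHKL, Theorem 4.1]. The computation is theirs, except that we do not invert the inertia operator.

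Let $a=2$ and $\kappa>0$. For $U=(u,\rho,\alpha)$ and $V=(v,\sigma,\beta)$ in $C^\infty\times C^\infty\times\mathbb R$, the bracket and inner product of [EHKL] are

$$
[U,V]=(u_xv-uv_x,\ \rho_xv-u\sigma_x,\ 0),
$$

$$
\langle U,V\rangle=\int\big(m-\tfrac\alpha2\big)v+\kappa\int\rho\sigma+\tfrac\beta2\Big(\alpha-\int u\Big).
$$

The Arnold–Euler equation says that $\langle U_t,V\rangle+\langle U,[U,V]\rangle=0$ for all $V$. Integrating by parts and collecting the coefficients of $v$, $\sigma$ and $\beta$, we find that it is equivalent to

$$
m_t+um_x+2u_xm-\alpha u_x+\kappa\rho\rho_x=\tfrac12\alpha_t,\qquad \rho_t+(u\rho)_x=0,\qquad \alpha_t=\int u_t .
$$

The first equation integrates over $\mathbb T$ to $\int u_t=\frac12\alpha_t$. Given the first equation, the third is therefore equivalent to $\alpha_t=0$. So the Arnold–Euler equation is exactly (1) with $a=2$ and $\alpha$ constant. ∎

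## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[CZ] R. Chen, S. Zhou, *Well-posedness and persistence properties for two-component higher order Camassa–Holm systems with fractional inertia operator*, arXiv:1605.08084.

[EHKL] J. Escher, D. Henry, B. Kolev, T. Lyons, *Two-component equations modelling water waves with constant vorticity*, Ann. Mat. Pura Appl. 195 (2016), 249–271; arXiv:1406.1645.

[EK] J. Escher, B. Kolev, *Geodesic completeness for Sobolev $H^s$-metrics on the diffeomorphisms group of the circle*, arXiv:1308.3570.

[EM] D. Ebin, J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970), 102–163.

[GHY] C. Guan, H. He, Z. Yin, *Well-posedness, blow-up phenomena and persistence properties for a two-component water wave system*, Nonlinear Anal. Real World Appl. 25 (2015), 219–237.

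[GL] G. Gui, Y. Liu, *On the global existence and wave-breaking criteria for the two-component Camassa–Holm system*, J. Funct. Anal. 258 (2010), 4251–4278.

[HR] H. Holden, X. Raynaud, *Periodic conservative solutions of the Camassa–Holm equation*, Ann. Inst. Fourier 58 (2008), 945–988.

[I] H. Inci, *On the local well-posedness of the two component $b$-family of equations*, arXiv:2105.02576.

[IKT] H. Inci, T. Kappeler, P. Topalov, *On the regularity of the composition of diffeomorphisms*, Mem. Amer. Math. Soc. 226 (2013).

[L] J. M. Lee, *Global Lagrangian solutions of the Camassa–Holm equation*, arXiv:1710.05484.

[La] S. Lang, *Fundamentals of Differential Geometry*, Springer, 1999.

[LP] J. M. Lee, S. C. Preston, *Local well-posedness of the Camassa–Holm equation on the real line*, arXiv:1612.00921.

[M] G. Misiołek, *Classical solutions of the periodic Camassa–Holm equation*, Geom. Funct. Anal. 12 (2002), 1080–1104.
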